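# The uniqueness threshold for the Hartree equation on four-dimensional compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponents $\alpha>0$ for which the defocusing equation $i\partial_tu+\Delta u=((1-\Delta)^{-\alpha}|u|^2)u+f$, with $f\in L^1_tH^1_x$, is well posed in the energy space on every compact four-manifold. For $\alpha\ge\frac12$, endpoint included, solutions are global, unconditionally unique and Lipschitz in the data. For each $\alpha<\frac12$ we construct a smooth compact manifold on which an arbitrarily small source produces two different finite energy solutions from the zero datum. The quadrilinear estimates of Gérard and Pierfelice fail on this manifold, so their range of validity depends on the geometry.

## 1. Introduction

On a compact manifold, the Strichartz estimates of Burq, Gérard and Tzvetkov [BGT] lose derivatives. In dimension four the loss is too large for cubic NLS in $H^1$. Gérard and Pierfelice [GP] therefore studied a smoothed cubic nonlinearity, namely the case $f=0$ of
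$$i\partial_tu+\Delta u=K(|u|^2)u+f,\qquad u(0)=u_0,\qquad K=(1-\Delta)^{-\alpha}. \tag{1}$$
They obtained a global solution, unique in a subspace of $C(\mathbb R,H^1)$, for $\alpha>\frac12$ on every compact four-manifold and for $\alpha>0$ on $S^4$. They asked whether the admissible range of $\alpha$ depends on the geometry.

Better estimates have since been found in special geometries, for instance flat ones [HTT] and, by a logarithm, nonpositively curved ones [HS]. In the other direction, non-Lipschitz flows are known below the energy space on certain surfaces [W]. We know of no improvement of the condition $\alpha>\frac12$ on general manifolds. We show that $\frac12$ is attained and that it is the exact threshold for uniqueness in (1). All manifolds below are smooth, compact, connected and without boundary.

**Theorem 1.** *Let $\dim M=4$ and $\alpha\ge\frac12$. For every $u_0\in H^1(M)$ and $f\in L^1_{\rm loc}(\mathbb R,H^1(M))$, problem (1) has a solution $u\in C(\mathbb R,H^1(M))$. It is unique in $L^\infty_{\rm loc}(\mathbb R,H^1(M))$. For every $T$, the map $(u_0,f)\mapsto u$ is Lipschitz from bounded subsets of $H^1\times L^1([-T,T],H^1)$ to $C([-T,T],H^1)$.*

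**Theorem 2.** *Let $0<\alpha<\frac12$ and $1\le s<\frac32-\alpha$. There is a four-dimensional Riemannian manifold $M$ with the following property. For every $T>0$ there are sources $f$, of arbitrarily small norm in $L^1([0,T],H^s(M))$, for which (1) with $u_0=0$ has two distinct solutions in $C([0,T],H^s(M))$.*

The equation is defocusing and energy-subcritical, and the source is the only obstruction to conservation of energy. The construction also answers the question of [GP] about their estimates. Put $S(t)=e^{it\Delta}$.

**Corollary 1.** *On the manifold of Theorem 2, the quadrilinear estimate of [GP] fails for every $s_0\le s$. More precisely, there are $N\to\infty$ and $L^2$-normalized functions $v$ of frequency $\simeq N$ such that, for every $T>0$,*
$$N^{-2s}\int_0^T\!\!\int_M K(|S(t)v|^2)\,|S(t)v|^2\,dx\,dt\longrightarrow\infty .$$
*Consequently, for $f=0$, no flow map of (1) is $C^3$ near the origin of $H^s(M)$.*

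Theorem 2 follows from an amplification estimate for the linearized equation. We build a metric on which certain waves of frequency $N$ refocus at one point $N^{1-o(1)}$ times per unit time. For $\alpha<\frac12$, such waves can amplify a perturbation exponentially while remaining small in $H^s$. A sequence of these amplifiers carries a perturbation from infinite frequency to finite frequency in finite time.

The use of a source to sustain an unstable background comes from Vishik [V] and Albritton, Brué and Colombo [ABC]. Christ [C] used an inverse cascade to obtain non-uniqueness for rough generalized solutions of NLS on the circle. Our metric contains a torus bundle with hyperbolic monodromy, as in [BT], and we use the reduction of its Laplacian to a one-dimensional operator [BDV].

The source is essential to our proof of Theorem 2. For $f=0$ and $\alpha<\frac12$ we prove only Corollary 1, and we do not decide whether uniqueness can fail.

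Section 2 proves Theorem 1 and reduces Theorem 2 to the amplification estimate. Section 3 proves that estimate and Corollary 1.

## 2. Wellposedness and non-uniqueness via linear estimates

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and $(\cdot,\cdot)=\operatorname{Re}\langle\cdot,\cdot\rangle$. The heat kernel representation of $K$ gives
$$0<c\le K(x,x')\le C\,d(x,x')^{\min(2\alpha,1)-4}. \tag{2}$$
Let $\Delta_N$ be smooth dyadic spectral cutoffs. The semiclassical dispersive estimate of [BGT] and the theorem of Keel and Tao [KT] give the following. If $(i\partial_t+\Delta)u=F+G$ on an interval $J$ with $|J|\le1/N$, then
$$\|\Delta_Nu\|_{L^2(J,L^4)}\lesssim\min_{t\in J}\|\Delta_Nu(t)\|+\|\Delta_NF\|_{L^1(J,L^2)}+\|\Delta_NG\|_{L^2(J,L^{4/3})}. \tag{3}$$

### 2.1. Global wellposedness at the endpoint

*Proof of Theorem 1.* Set $\|u\|_Z^2=\sum_NN\|\Delta_Nu\|_{L^4}^2$. We first show that, on $[0,T]$ with $T\le1$,
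$$\|u\|_{L^2Z}\lesssim T^{1/4}\big(\|u\|_{L^\infty H^1}+\|F\|_{L^1H^1}+\|G\|_{L^2W^{1,4/3}}\big). \tag{4}$$
Denote the parenthesis by $R$. By Bernstein's inequality, the frequencies $N\le T^{-1/2}$ contribute $O(T^{1/2}R^2)$ to $\|u\|^2_{L^2Z}$. For $T^{-1/2}<N<T^{-1}$, estimate (3) gives a contribution $O(N^{-1}R^2)$. For $N\ge T^{-1}$ we cut $[0,T]$ into intervals of length $\simeq1/N$, as in [BGT], and bound each minimum in (3) by an average. The contribution is then $O(N^2\|\Delta_Nu\|_{L^2L^2}^2+N^{-1}R^2)$. Summation gives (4).

Real interpolation between $B^0_{4,1}\subset L^4$ and $B^1_{4,1}\subset L^\infty$ gives $Z\subset L^{8,2}$. By (2), $K$ maps $L^{4,1}$ to $L^\infty$, and $\nabla K$ is bounded on $L^4$. Since $H^1\subset L^4$, it follows that
$$\|K(u_1\bar u_2)u_3\|_{H^1}\lesssim\|u_1\|_Z\|u_2\|_Z\|u_3\|_{H^1}. \tag{5}$$

Give $X_T=C([0,T],H^1)\cap L^2Z$ the norm $\|u\|_{L^\infty H^1}+T^{-1/4}\|u\|_{L^2Z}$. By (4) and (5), the trilinear Duhamel term has norm $O(T^{1/2})$ on $X_T$. The contraction principle gives local existence, uniqueness in $X_T$ and Lipschitz dependence, with $T$ depending only on $\|u_0\|_{H^1}+\|f\|_{L^1H^1}$.

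Now let $u\in L^\infty H^1$ be any solution. Then $K(|u|^2)\in L^\infty H^1$, so $K(|u|^2)u\in L^\infty W^{1,4/3}$. By (4), $u\in L^2Z$. By (5), $u\in X_T$. This proves unconditional uniqueness.

Finally, put $\mathcal F=\|u\|_{H^1}^2+\frac12\|K^{1/2}|u|^2\|^2$. Since $(i\partial_t+\Delta)u\in L^1H^1$, we may differentiate:
$$\mathcal F'=2\big((1-\Delta)u+K(|u|^2)u,\,-if\big),\qquad|\mathcal F'|\lesssim(1+\mathcal F)\|f\|_{H^1}.$$
Gronwall's lemma bounds $\|u\|_{H^1}$ on bounded intervals, so the local statements iterate. ∎

### 2.2. Non-uniqueness from amplification

From now on $0<\alpha<\frac12$. The differential of the nonlinearity at $U$ is the real-linear operator
$$D(U)w=K(|U|^2)w+U\,K(\bar Uw+U\bar w),$$
which is symmetric for $(\cdot,\cdot)$. For $q>4/\alpha$, (2) and the Cauchy–Schwarz inequality give
$$\|D(U)-D(U')\|_{L^2\to L^2}\lesssim(\|U\|_{L^q}+\|U'\|_{L^q})\|U-U'\|_{L^q}. \tag{6}$$
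We consider the two equations
$$i\partial_tz+\Delta z=D(U)z, \tag{7}$$
$$i\partial_tw+\Delta w=D(U)w+K(|w|^2)w. \tag{8}$$
For two solutions of (7), $\operatorname{Im}\langle z_1,z_2\rangle$ is constant. If $w$ solves (8), then $U+w$ and $U-w$ both solve (1) with the same source
$$f=(i\partial_t+\Delta)U-K(|U|^2)U-D(w)U. \tag{9}$$

We call $U$ a *pump*, and define its cost by
$$\mathcal C(U)=\|(i\partial_t+\Delta)U\|_{L^1H^s}+\|K(|U|^2)U\|_{L^1H^s}.$$
If $U$ has compact support in time, then $\|U\|_{L^\infty H^s}\le\mathcal C(U)$. Hence multiplying $U$ by a monotone time cutoff at most doubles its cost.

Let $L^2_\Gamma$ denote the functions which transform by a fixed character under a finite group $\Gamma$ of isometries. Equations (7) and (8) preserve $L^2_\Gamma$ when $U$ takes its values there.

**Theorem 3.** *Let $1\le s\le2$, $0<\epsilon<1$, $\Lambda>1$ and $N_j\simeq\Lambda^{2^j}$. Suppose that for each large $N=N_j$ there are smooth $L^2_\Gamma$-valued functions $U,z$ satisfying (7), with $U$ supported in $0<t<N^{-\epsilon}$ and*
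$$\mathcal C(U)\le N^{-\epsilon},\quad\|U\|_{L^\infty H^6}\le N^6,\quad\|z(N^{-\epsilon})\|_{H^4}\le1,\quad\|z(0)\|\ge\exp(N^{\epsilon/2}). \tag{10}$$
*Then $M$ has the property stated in Theorem 2.*

We first show that amplification cannot send a solution to very high frequency.

**Lemma 1.** *Let $\|U\|_{L^\infty H^6}\le N^6$ and $|t-t'|\le1$. Between $t'$ and $t$, let $w$ be a smooth solution of (7), or a smooth solution of (8) with $\|w\|_{H^4}\le1$. Then, with $C_0=24/\alpha$,*
$$\|w(t)\|_{H^4}\lesssim\|w(t')\|_{H^4}+N^{C_0}\sup_{[t',t]}\|w\|.$$

*Proof.* The real potential $K(|U|^2)$ enters the $H^4$ energy identity only through a commutator of order three. The other part of $D(U)$ gains $2\alpha$ derivatives, and $H^4$ is an algebra. Hence
$$\Big|\frac d{dt}\|w\|_{H^4}\Big|\lesssim N^{12}\|w\|_{H^{4-2\alpha}}+\|w\|_{H^4}\lesssim\|w\|_{H^4}+N^{C_0}\|w\|,$$
by interpolation and Young's inequality. ∎

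Put $C_1=C_0+1$, $t_j=3\sum_{i\ge j}N_i^{-\epsilon}$ and $\sigma_j=\Lambda^{-\beta2^j}$. Here $\beta$ is a constant, large in terms of $C_1$. Note that $\sigma_{j+1}=\sigma_j^2$. We say that a smooth $w\in L^2_\Gamma$ is *of level $j$* if
$$\sigma_j\le\|w\|\le2\sigma_j,\qquad\|w\|_{H^4}\le N_j^{C_1}\sigma_j.$$

**Lemma 2.** *Let $j$ be large and let $w(t_{j+1})$ be of level $j+1$. There is a smooth pump $U_j$, supported in $[t_{j+1},t_j]$, such that the solution of (8) satisfies $\|w\|_{H^4}\le N_j^{C_1}\sigma_j$ on this interval and $w(t_j)$ is of level $j$. Moreover $\mathcal C(U_j)\lesssim N_j^{-\epsilon}$, $\|U_j\|_{L^\infty H^4}\le N_j^6$, and $\|\partial_tU_j\|_{L^\infty H^4}$ is bounded in terms of $j$ alone.*

*Proof.* Write $N=N_j$, $\sigma=\sigma_j$ and $R=N^{3C_1}$.

*Step 1: truncation.* In (10), let $t_*$ be the last time at which $\|z\|=\sigma^{-2}$. Cut off $U$ so that it is unchanged for $t\ge t_*$ and vanishes for $t\le t_*-N^{-20}$, and solve (7) backwards from $t_*$. Since $\|D(U)\|\lesssim N^{12}$, the norm of $z$ changes by a factor $1+o(1)$ during the cutoff. After a time translation we have a pump $U'$ on an interval $[0,\tau]$, $\tau\le2N^{-\epsilon}$, and a solution $z$ with
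$$\|z(0)\|\ge\tfrac12\sigma^{-2},\qquad\sup\|z\|\le2\sigma^{-2},\qquad\|z(\tau)\|\le1.$$
Let $z_0$ and $w_0$ be the $L^2$-normalizations of $z(0)$ and $w(t_{j+1})$. By Lemma 1 and the hypothesis, both have $H^4$ norm at most $R$.

*Step 2: creating a component along $z_0$.* Let $\delta=R^{-4}$ and $\chi\in C_0^\infty((0,1))$, $\int\chi^2=1$. On $[0,\delta]$ consider the pump $\delta\chi(t/\delta)(aw_0+bz_0)$, where $|a|=|b|=1$. Its cost is $O(\delta R)$. By Duhamel's formula, the solution $\tilde w$ of (7) with datum $w_0$ satisfies
$$\operatorname{Im}\langle\tilde w(\delta),z_0\rangle=\operatorname{Im}\langle S(\delta)w_0,z_0\rangle-\delta^3\big(D(aw_0+bz_0)w_0,z_0\big)+O(\delta^4R^3).$$
The function $(D(aw_0+bz_0)w_0,z_0)$ is a trigonometric polynomial in $(a,b)$. Its coefficient of $ab$ is
$$\tfrac12\int K(|w_0|^2)|z_0|^2+\tfrac12\langle K(z_0\bar w_0),z_0\bar w_0\rangle,$$
which is bounded below by (2). So either the zero pump or a suitable choice of $(a,b)$ gives $|\operatorname{Im}\langle\tilde w(\delta),z_0\rangle|\gtrsim\delta^3$.

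Apply this pump from time $t_{j+1}$. The cubic term in (8) changes $w$ by $O(R^3\sigma^6)$. At the end of this step, therefore,
$$|\operatorname{Im}\langle w,z_0\rangle|\gtrsim\delta^3\sigma^2,\qquad\|w\|_{H^4}\le\sigma.$$

*Step 3: amplification.* Now apply $U'$. As long as $\|w\|\le2\sigma$, Lemma 1 and a continuity argument give $\|w\|_{H^4}\le N^{C_1}\sigma$. Thus
$$\Big|\frac d{dt}\operatorname{Im}\langle w,z\rangle\Big|\lesssim R\sigma^3\cdot\sigma^{-2}=R\sigma.$$
If $\|w\|$ stayed below $\frac32\sigma$ until the end of $U'$, we would get $\frac32\sigma\ge c\delta^3-CR\sigma$. This is false for large $\beta$.

At the first time when $\|w\|=\frac32\sigma$, switch the pump off within time $N^{-20}$. Then $\|w\|$ remains in $[\sigma,2\sigma]$, and it is constant once the pump vanishes. Lemma 1 gives the $H^4$ bound up to $t_j$. ∎

*Proof of Theorem 3.* Fix a large $j_0$. For each large $n$, choose $w^n(t_n)$ of level $n$ and apply Lemma 2 for $j=n-1,\dots,j_0$. Call the resulting pump $U^n$.

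On each $[t_{j+1},t_j]$, the functions $U^n,w^n$ are bounded in $H^4$ and their time derivatives are bounded in $H^2$. A diagonal subsequence converges in $C([t_{j+1},t_j],H^3)$ for all $j\ge j_0$. The limits $U,w$ solve (8) and retain the bounds of Lemma 2, the cost being weakly lower semicontinuous. In particular $w(t_{j_0})\ne0$, and $U(t),w(t)\to0$ in $H^s$ as $t\to0$.

For $t\ge t_{j_0}$ put $U=0$. If $j_0$ is large, $w$ continues in $H^4$ up to time $T$, because its norm is small. The source (9) satisfies
$$\|f\|_{L^1H^s}\lesssim\sum_{j\ge j_0}\big(N_j^{-\epsilon}+N_j^{2C_1+6}\sigma_j^2\big),$$
which tends to zero as $j_0\to\infty$. The two solutions are $U\pm w$. ∎

## 3. Amplification estimates

Fix $\alpha,s$ as in Theorem 2 and put
$$\epsilon=\tfrac1{100}\big(\tfrac32-\alpha-s\big),\qquad\text{so that}\quad 200\,\epsilon\le1-2\alpha.$$
We construct a manifold on which (10) holds.

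### 3.1. A model on $\mathbb R^4$

Write points of $S^3$ as $\omega=(\cos y\,e^{i\theta_1},\sin y\,e^{i\theta_2})$, and let $m=(1,1)$. Let $\mathcal H_0\subset L^2(S^3)$ consist of the functions $h(y)e^{im\cdot\theta}$. For an integer $p\ge3$, let $\mathcal H$ consist of the functions whose frequencies in $\theta$ are congruent to $m$ modulo $p$. Put
$$\mathcal Eh(x)=(16\pi^3)^{-1/2}\int_{S^3}e^{ix\cdot\omega}h(\omega)\,d\omega,\qquad[F,G]=\langle(-\Delta)^{-\alpha}F,G\rangle_{\mathbb R^4},\qquad\mathcal Q(h)=[|\mathcal Eh|^2,|\mathcal Eh|^2].$$

We have $\mathcal Q(h)\lesssim\|h\|^4$. Indeed, the Riesz kernel is positive, so we may assume that $h$ is supported in a small cap around the $x_1$ axis. The three-dimensional Strichartz and Bernstein inequalities bound $\mathcal Eh$ in $L^4_{x_1}L^r_{x'}$ for $r\ge3$. Taking $2/r=1/2+\alpha/3$ bounds $|\mathcal Eh|^2$ in $L^2_{x_1}\dot H^{-\alpha}_{x'}$, and this suffices.

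Let $\mathcal Q_*$ be the supremum of $\mathcal Q$ on the unit sphere of $\mathcal H_0$. Given a unit vector $Y\in\mathcal H_0$, write $F=\mathcal EY$, $u=\mathcal Eh$ and $\tilde u=\mathcal E\tilde h$. Define
$$\mathcal Q_*\langle Q_0h,\tilde h\rangle=[|F|^2,\bar u\tilde u]+[\bar Fu,\bar F\tilde u],\qquad\mathcal Q_*\langle Q_1h,\tilde h\rangle=[F\bar u,\bar F\tilde u].$$
Then $Q_0$ is Hermitian, $Q_1$ is antilinear and real-symmetric, and both are bounded uniformly in $Y$.

**Lemma 3.** *For every $\eta>0$ there are $p$ and a smooth unit vector $Y\in\mathcal H_0$, compactly supported in $\{0<y<\pi/2\}$, such that*
$$\|Q_0Y-2Y\|+\|Q_1Y-Y\|\lesssim\eta,\qquad(Q_1h,h)\le(\tfrac12+C\eta)\|h\|^2\quad(h\in\mathcal H,\ h\perp Y).$$

*Proof.* By density, choose such a $Y$ with $\mathcal Q(Y)\ge(1-\eta^3)\mathcal Q_*$. For a unit vector $h\in\mathcal H_0$ orthogonal to $Y$ and real $t$,
$$\mathcal Q(Y)+4t\mathcal Q_*(Q_1Y,h)+t^2\big(4\|\operatorname{Re}\bar Fu\|_{\dot H^{-\alpha}}^2+2[|F|^2,|u|^2]\big)+O(t^3)\le\mathcal Q_*(1+t^2)^2.$$
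Take $t=\pm\eta$. This gives $(Q_1Y,h)=O(\eta)$ and $\|\operatorname{Re}\bar Fu\|^2_{\dot H^{-\alpha}}\le(\frac12+C\eta)\mathcal Q_*$. The first estimate follows, since $Q_0Y=2Q_1Y\in\mathcal H_0$ and $\langle Q_1Y,Y\rangle=\mathcal Q(Y)/\mathcal Q_*$. The second follows on $\mathcal H_0$, since
$$\mathcal Q_*(Q_1h,h)=\|\operatorname{Re}\bar Fu\|_{\dot H^{-\alpha}}^2-\|\operatorname{Im}\bar Fu\|_{\dot H^{-\alpha}}^2.$$

The map $h\mapsto\bar F\mathcal Eh\in\dot H^{-\alpha}$ is compact. Indeed $\mathcal E$ is locally compact, and
$$\|1_{|x|>R}\bar Fu\|^2_{\dot H^{-\alpha}}\le[1_{|x|>R}|F|^2,|u|^2]\to0\qquad(R\to\infty)$$
uniformly for $\|h\|\le1$. Hence its norm on $\mathcal H\ominus\mathcal H_0$ tends to zero as $p\to\infty$. By rotation invariance, $Q_1$ has no cross terms between this space and $\mathcal H_0$. ∎

A *profile* is a function $a(\tau)=(2\pi)^{-1/2}\int e^{-i\tau\xi}\hat a(\xi)\,d\xi$ with $\hat a\in C_0^\infty(\mathbb R)$. Given profiles $c_\pm$, define on $H^1(\mathbb R,\mathcal H)$
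$$\mathcal L=\partial_\tau^2+4i-\frac i2\sum_\pm\big(|c_\pm|^2Q_0+c_\pm^2Q_1\big).$$

**Proposition 1.** *One can choose $Y,p$ and profiles $a_0,c_\pm$, with $\|a_0\|=1$, so that the reflection $\mathcal Rb=2(b,a_0Y)a_0Y-b$ satisfies*
$$\big((\mathcal L-\tfrac34)b,\mathcal Rb\big)\ge\tfrac15\|b\|^2,\qquad b\in H^1(\mathbb R,\mathcal H).$$

*Proof.* Let $\chi_0\in C_0^\infty(\mathbb R)$, $0\le\chi_0\le1$, equal $1$ on a long interval around $0$. First take
$$a_0=2^{-1/2}\operatorname{sech}\tau,\qquad c_\pm=e^{i\pi/4}\chi_0\big(\sqrt{2-\tanh^2\tau}\pm i\tanh\tau\big).$$
Then $\mathcal L=\partial_\tau^2+4i-2i\chi_0^2Q_0+2\chi_0^2\operatorname{sech}^2\!\tau\,Q_1$.

The operator $\partial_\tau^2+2\operatorname{sech}^2\tau$ has the simple eigenvalue $1$, with eigenfunction $a_0$, and the rest of its spectrum is nonpositive. By Lemma 3, both $\mathcal L$ and its real adjoint map $a_0Y$ to $a_0Y+O(\eta)$.

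Suppose $(b,a_0Y)=0$. Write $b=(b_1+ib_2)Y+h$, with $b_1,b_2$ real and $h(\tau)\perp Y$. Then $b_1\perp a_0$, and
$$(\mathcal Lb,b)\le\int\big(2\operatorname{sech}^2\!\tau\,b_1^2-b_1'^2\big)+\int\big(\operatorname{sech}^2\!\tau\,\|h\|^2-\|h'\|^2\big)+C\eta\|b\|^2\le(\tfrac12+C\eta)\|b\|^2.$$
Decomposing a general $b$ along $a_0Y$ gives the claim with constant $\frac14-C\eta$. Fix $\eta$ small. Finally approximate $a_0,c_\pm$ by profiles in the Schwartz topology. This changes the quadratic form by an arbitrarily small multiple of $\|b\|^2$. ∎

### 3.2. Construction of the manifold

Let $A=\begin{pmatrix}1+p^2&p\\p&1\end{pmatrix}$, with eigenvalues $\Lambda>1$ and $\Lambda^{-1}$. We first construct a potential whose classical period is almost constant on a sequence of energy windows. Below, $N^{o(1)}$ refers to $N=N_j$ and $j\to\infty$.

**Lemma 4.** *There are $\ell>0$ and a smooth, positive, increasing function $V$ on $\mathbb R$, with $V(0)=1$ and $V(r+\ell)=\Lambda^2V(r)$, with the following property. Put $I(E)=\int_0^\infty(E-V)_+^{1/2}dr$ and $V(r_E)=E$. There are numbers $N=N_j\simeq\Lambda^{2^j}$ and $P=P_j$ such that*
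$$NP\to\infty,\qquad NP=N^{o(1)},\qquad I(N^2)\in\pi\mathbb Z,$$
*and, for $|E-N^2|\le N^{2-\epsilon/2}$,*
$$2I'(E)=P+O(N^{-3}),\qquad G_E(r):=\frac{V(r)-E}{E\,(r-r_E)}\ge N^{-o(1)}\quad(0\le r\le r_E+1).$$

*Proof.* We prescribe the derivative $\varpi$ of $V^{-1}$, subject to $\Lambda^2\varpi(\Lambda^2v)=\varpi(v)$. Then
$$2I'(E)=\int_1^E(E-v)^{-1/2}\varpi(v)\,dv.$$

Let $\mathcal A\varphi(x)=\int_{-\infty}^x(x-v)^{-1/2}\varphi(v)\,dv$ be Abel's transform, so that $\mathcal A^2$ is $\pi$ times integration. Take a smooth nondecreasing $\Theta$, equal to $0$ near $(-\infty,-3]$ and to $1$ on $[-\frac52,\infty)$. Cutting off $\pi^{-1}\mathcal A\Theta'$ to the right of $-\frac32$ gives $0\le\varphi_0\in C_0^\infty((-3,-1))$. It is positive on $[-\frac52,-\frac32]$, and $\mathcal A\varphi_0=1$ there.

Fix an integer $d\ge6/\epsilon$. The kernels $(-2-v)^{-k-1/2}$ are linearly independent. So there are $\varphi_1,\dots,\varphi_d\in C_0^\infty((-\frac52,-\frac94))$ with $(\mathcal A\varphi_i)^{(k)}(-2)=\delta_{ik}$ for $1\le i,k\le d$.

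Let $\varpi_0$ obey the scaling law, be smooth and positive away from $\Lambda^{2\mathbb Z}$, and equal $|v-1|^{-1}\log^{-2}|v-1|$ near $1$. Put $\delta_j=e^{-j^2}$. On $[\Lambda^{-1},\Lambda]$ define
$$\varpi(v)=\varpi_0(v)+\sum_{j\ge j_1}\frac1{j^2\delta_j}\Big(\varphi_0+\sum_ic_{j,i}\varphi_i\Big)\Big(\frac{v-1}{\delta_j}\Big),$$
where $\sup|c_{j,i}|\le c_*$ and $c_*$ is so small that each added term is nonnegative. Extend $\varpi$ by scaling.

The function $\varpi$ is locally integrable, so it defines $V$, with $\ell=\int_1^{\Lambda^2}\varpi$. Near $v=1$ we have $\varpi\ge\varpi_0$ and $|\varpi^{(k)}|\lesssim|v-1|^{-k-1}$. Hence every derivative $V^{(k)}=(\varpi^{-1}\partial_v)^{k-1}\varpi^{-1}$ tends to zero there, and $V$ is smooth.

Let $n=2^j$ and $|x+2|\le\frac18$. By scaling,
$$2j^2\delta_j^{1/2}\Lambda^nI'\big(\Lambda^{2n}(1+\delta_jx)\big)=\mathcal A\Big(\varphi_0+\sum_ic_{j,i}\varphi_i\Big)(x)+\Upsilon_j(x).$$
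The remainder $\Upsilon_j$ has two parts.

- The density $\varpi_0$ on $v\ge1-\delta_{j-1}$. After rescaling it is $O(j^{-2}|x|^{-1})$, with corresponding bounds on derivatives. It contributes $O(j^{-2})$.
- The density $\varpi$ on $[\Lambda^{-2n},1-\delta_{j-1}]$, whose mass is $O(2^j)$. It contributes $O(j^22^j(\delta_j/\delta_{j-1})^{1/2})=o(1)$.

These bounds hold for each fixed number of derivatives. The second also bounds the Lipschitz constant of $\Upsilon_j$ as a function of $c\in\ell^\infty$. For large $j_1$, the equations $c_{j,k}=-\Upsilon_j^{(k)}(-2)$, $1\le k\le d$, therefore have a solution by contraction, and $c_{j,k}\to0$ as $j\to\infty$.

For this solution the first $d$ derivatives of $I'$ vanish at $N^2=\Lambda^{2n}(1-2\delta_j)$. Set $P=2I'(N^2)\simeq(Nj^2\delta_j^{1/2})^{-1}$. Since $\delta_j=N^{-o(1)}$, Taylor's formula gives the estimate for $I'$, even on a window twice as wide. Moving $N^2$ by $O(1/P)$ arranges $I(N^2)\in\pi\mathbb Z$.

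Finally $\varpi\lesssim\delta_j^{-1}$ on $[1-3\delta_j,1-\delta_j]$. By monotonicity, $|V(r)-E|\gtrsim E\delta_j\min(1,|r-r_E|)$. Since $r_E\lesssim2^j$, the bound on $G_E$ follows. ∎

Let $\theta_\pm$ be orthonormal eigencoordinates of $A$, and let $m_\pm$ be the corresponding components of $m$. Then $m_+\ne0$. Put $W=V/m_+^2$ and define $\kappa>0$ by $e^{2\kappa\ell}=\Lambda^{\epsilon/2}$. On $\mathbb R_r\times\mathbb R_y\times\mathbb T^2$ consider
$$g=dr^2+e^{-2\kappa r}dy^2+W(r)^{-1}d\theta_+^2+W(r)\,d\theta_-^2. \tag{11}$$
Choose $y_*>0$ with $e^{\kappa\ell}y_*>y_*+\frac\pi2$. The map
$$(r,y,\theta)\mapsto\big(r+\ell,\ e^{\kappa\ell}(y+y_*)-y_*,\ A\theta\big)$$
is an isometry. The function $\zeta_0=e^{-\kappa r}(y+y_*)$ descends to a proper function on the quotient. The tube $\{0<y<\frac\pi2\}$ injects into the quotient, and as $r\to\infty$ it spirals towards the compact torus bundle $\{\zeta_0=0\}$.

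Choose an interval $I_0\Subset(0,\frac\pi2)$, open and containing the support of $Y$. Consider the two open sets
$$\Omega_0=\{|x|<1\}\cup\{0<|x|=r<3,\ y\in I_0\}\subset\mathbb R^4,$$
$$\Omega_1=\{|\zeta_0|<e^{-4\kappa}y_*\}\cup\{r>2,\ y\in I_0\},$$
the second lying in the quotient. Give $\Omega_0$ a $\mathbb T^2$-invariant metric $dr^2+g_r$ which is Euclidean for $r\le1$ and equals (11) for $r\ge2$. Glue the two sets along $\{2<r<3,\ y\in I_0\}$. The end $r=2$ of the overlap lies only in $\Omega_0$, and the end $r=3$ only in $\Omega_1$. So the result is a Hausdorff Riemannian manifold.

Since $A\equiv\mathrm{Id}\pmod p$, the group $\Gamma$ of translations of $\theta$ by $\frac{2\pi}p\mathbb Z^2$ acts on it isometrically. The set
$$\{|x|\le\tfrac9{10}\}\cup\{r>0,\ y\in\operatorname{supp}Y\}\cup\{\zeta_0=0\}$$
is connected and compact. Take a connected, compact, invariant smooth domain containing this set in its interior, and let $M$ be its double. Extend the metric from a neighbourhood of the set and average over $\Gamma$. We define $L^2_\Gamma$ using the character $e^{im\cdot\theta}$.

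### 3.3. Refocusing waves

Write
$$H=-\Delta,\quad L=N^\epsilon,\quad B=N^2/L,\quad\tilde S(t)=e^{itN^2}S(t),\quad\Pi=1_{[N^2/2,\,2N^2]}(H).$$
Fix a radial cutoff $\chi$, equal to $1$ for $r\le\frac12$ and to $0$ for $r\ge\frac34$.

**Lemma 5.** *Let $E_k=\lambda_k^2=N^2+2\pi k/P$, with $|E_k-N^2|\le N^{2-\epsilon/2}$. There are smooth $\phi_k\in L^2_\Gamma$ such that*
$$\phi_k(x)=\lambda_k\mathcal EY(\lambda_kx)\quad(|x|\le\tfrac12),\qquad|\phi_k|\le N^{-1/3+\epsilon}\quad\text{elsewhere},$$
$$\|\phi_k\|^2=(1+o(1))P,\qquad\|(H-E_k)\phi_k\|\lesssim N^\epsilon P^{1/2}.$$

*Proof.* Drop the index $k$. We use Langer's transformation [O, Ch. 11]. On $[0,r_E+1]$ put
$$\zeta=E^{1/3}(r-r_E)\Big(\frac32\int_0^1t^{1/2}G_E(r_E+t(r-r_E))^{1/2}dt\Big)^{2/3},\qquad\psi=\sqrt{2\pi/\zeta'}\,\operatorname{Ai}(\zeta).$$
Then $\zeta\zeta'^2=V-E$, and
$$\psi''+(E-V)\psi=\zeta'^{1/2}(\zeta'^{-1/2})''\,\psi.$$
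All derivatives of $V/E$ are bounded on this interval. By Lemma 4, $\zeta'/E^{1/3}$, its reciprocal and its derivatives are $O(N^{o(1)})$. The right side is thus $O(N^{o(1)})\psi$, and $|\psi|\le N^{-1/3+o(1)}$. We cut off $\psi$ in $[r_E+\frac12,r_E+1]$, where it is $O(N^{-\infty})$.

For $r<r_E$, the asymptotics of the Airy function give
$$\psi=\sqrt2\,(E-V)^{-1/4}\Big[\cos\Big(\int_r^{r_E}\sqrt{E-V}-\frac\pi4\Big)+O(|\zeta|^{-3/2})\Big].$$
The region $|r-r_E|\le N^{-1/2}$ contributes $O(N^{-5/4+o(1)})$ to $\int\psi^2$. Integrating the oscillatory term by parts outside this region, we get $\int\psi^2=2I'(E)+o(P)$.

Lemma 4 gives $I(E)\in\pi\mathbb Z+O(1/N)$. After a change of sign, therefore, on $[\frac12,1]$
$$\psi=\sqrt{2/\lambda}\,\big[\cos(\lambda r-\tfrac{3\pi}4)+O(N^{-1+o(1)})\big].$$
Since $Y$ is even, stationary phase gives the same expansion, multiplied by $r^{-3/2}Y$, for $\lambda\mathcal EY(\lambda x)$. One derivative of either remainder costs at most a factor $N$.

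Write the volume element of the tube as $\mathcal J\,dr\,d\omega$, so that $\mathcal J=r^3$ for $r\le1$. Set
$$\phi=\chi\,\lambda\mathcal EY(\lambda x)+(1-\chi)\,\psi\,\mathcal J^{-1/2}Y.$$
The terms involving derivatives of $\chi$ contribute $O(N^{-1/2+o(1)})$ to $(H-E)\phi$.

In the tube, conjugation by $\mathcal J^{1/2}$ removes the first order radial term. For $r\ge2$, the torus Laplacian acts on $e^{im\cdot\theta}$ as $-V-m_-^2/W$. The $y$-derivatives cost $e^{2\kappa r}\lesssim N^{\epsilon/2}$. All remaining coefficients are bounded. This proves the estimate for $(H-E)\phi$.

Finally $\mathcal J^{-1/2}\lesssim N^{\epsilon/8}$ for $r\ge\frac12$, and the ball contributes $O(1/N)=o(P)$ to $\|\phi\|^2$. ∎

For a profile $a$, let $\xi_k=2\pi k/(PB)$ and
$$U_a(t)=\frac{\sqrt{2\pi}}{PB^{1/2}}\sum_k\hat a(\xi_k)e^{-itB\xi_k}\phi_k,\qquad\Phi[a]=\Pi U_a(0).$$
The function $U_a$ is $P$-periodic. Its coefficients have $\ell^1$ norm $O(B^{1/2})$ and $\ell^2$ norm $O(P^{-1/2})$.

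By orthogonality in time, $(i\partial_t-H+N^2)U_a$ is $O(N^\epsilon)$ in quadratic mean over a period. Also $\|(1-\Pi)\phi_k\|_{H^2}\lesssim N^\epsilon P^{1/2}$. Duhamel's formula gives
$$\|\tilde S(lP)\Phi[a]-\Phi[a]\|\lesssim N^\epsilon|l|P\quad(l\in\mathbb Z),\qquad\|\tilde S(t)\Phi[a]-U_a(t)\|_{H^2}\lesssim N^{1+2\epsilon}\quad(|t|\le P). \tag{12}$$

For $|x|\le\frac12$ and $|t|\le P/2$, two summations by parts give
$$|U_a(t,x)|\lesssim NB^{1/2}\langle Nx\rangle^{-3/2}\Big(1+\frac{B|t|}{\langle Bx/N\rangle}\Big)^{-2}. \tag{13}$$
Here we used that $\mathcal EY$ and its derivatives are $O(\langle x\rangle^{-3/2})$. Outside this ball, $|U_a|\lesssim N^{2/3+\epsilon}$.

We compare $\Phi[a]$ with a Euclidean wave packet. For $\lambda^2=N^2+B\xi$, put
$$\mathcal P_Nb(x)=\Big(\frac B{2\pi}\Big)^{1/2}\int_{-L}^\infty\lambda\,\mathcal E[\hat b(\xi)](\lambda x)\,d\xi.$$
By Plancherel's theorem, $\mathcal P_N$ is unitary from $\{b\in L^2(\mathbb R\times S^3):\operatorname{supp}\hat b\subset[-L,\infty)\}$ onto $L^2(\mathbb R^4)$.

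Poisson summation and $NP\to\infty$ show that $U_a(0)=\mathcal P_N(aY)+O(N^{-\infty})$ on $|x|\le\frac12$. The packet $\mathcal P_N(aY)$ has norm $o(1)$ outside this ball. Moreover $|\langle\phi_k,\phi_l\rangle|\lesssim N^\epsilon P^2/|k-l|$ for $k\ne l$, by Lemma 5 and self-adjointness. Hence $\|U_a(0)\|\to\|a\|$. The ball thus carries asymptotically all the mass, and
$$\|\Phi[a]-\chi\mathcal P_N(aY)\|\to0. \tag{14}$$

### 3.4. One passage through the focus

Put $\gamma=\mathcal Q_*BN^{-2\alpha}$ and
$$\mathcal D_N[c]=\frac1\gamma\int_{-P/2}^{P/2}\tilde S(-t)\,D\big(\tilde S(t)\Phi[c]\big)\,\tilde S(t)\,dt.$$
Fix $q>4/\alpha$ with $8/q\ge2\alpha-\epsilon$. If $v=\Pi v$ and $J$ has length $P$, then (3) and Bernstein's inequality give
$$\int_J\|S(t)v\|_{L^q}^2dt\lesssim PN^{3-8/q}\|v\|^2\lesssim\gamma N^{3\epsilon}\|v\|^2. \tag{15}$$
In particular $\|\mathcal D_N[c]\|\lesssim N^{3\epsilon}$.

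The term $\partial_\tau^2$ of the model will come from averaging over short waiting times. Set $X=(H-N^2)/B$ and
$$\Psi=6L^2\Big(1-\frac{N^2}2\int_{-N^{-2}}^{N^{-2}}\tilde S(t)\,dt\Big)=6L^2\Big(1-\frac{\sin(X/L)}{X/L}\Big),\qquad\|v\|_*^2=\|v\|^2+(\Psi v,v).$$
Then $\Psi\simeq\min(X^2,L^2)$ and $\Psi=X^2+O(X^4/L^2)$. As a function of $H$, $\Psi$ has Lipschitz constant $O(L^2/N^2)$. Lemma 5 therefore gives
$$\Psi\Phi[a]=\Phi[-a'']+o(1)\quad\text{in }L^2. \tag{16}$$

**Lemma 6.** *Let $v_N,\tilde v_N\in L^2_\Gamma$ be bounded in $\|\cdot\|_*$. Along a subsequence they have limits $b,\tilde b\in H^1(\mathbb R,\mathcal H)$ in the following sense. For all profiles $a,c$:*

*(i) $\|b\|\le\liminf\|v_N\|$ and $\|\partial_\tau b\|^2\le\liminf(\Psi v_N,v_N)$;*

*(ii) $\langle v_N,\Phi[a]\rangle\to\langle b,aY\rangle$ and $\langle\Psi v_N,\Phi[a]\rangle\to\langle\partial_\tau b,a'Y\rangle$;*

*(iii) $\langle\mathcal D_N[c]v_N,\tilde v_N\rangle\to\langle|c|^2Q_0b+c^2Q_1b,\tilde b\rangle$.*

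*The limit of $\Phi[a]$ is $aY$.*

*Proof.* Let $v_N^\flat=1_{|X|\le L^{3/4}}v_N$, so that $\|v_N-v_N^\flat\|^2\lesssim L^{-3/2}$. Write $\chi v_N^\flat=\mathcal P_Nb_N$. Commuting $\chi$ with $H$ gives
$$\|\xi\hat b_N\|\le\|Xv_N^\flat\|+O(N/B)\le(\Psi v_N,v_N)^{1/2}+o(1).$$
Let $b$ be a weak limit of $b_N$. It takes values in $\mathcal H$ by equivariance, and (i) holds. Statement (ii) and the last assertion follow from (14) and (16).

*Local estimates.* We use the trace estimate $\|\mathcal Eh\|^2_{L^2(|x|\le R)}\lesssim R\|h\|^2$ of [AH]. The part of $b_N$ with $|\xi|>L/2$ has norm $O(1/L)$. On the remaining part, apply the trace estimate and the Cauchy–Schwarz inequality in $\xi$. Since $\tilde S(t)$ preserves $\|\cdot\|_*$, we obtain for all $t$
$$\int_{|x|\le r}|\tilde S(t)v_N|^2\lesssim\min(1,rB/N),\qquad N^{-1}\le r\le\tfrac12. \tag{17}$$

By Duhamel's formula, $\chi S(t)v_N^\flat$ differs from the Euclidean evolution of $\chi v_N^\flat$ by $O(N|t|)$ in $L^2$. Consequently
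$$(NB^{1/2})^{-1}\big(\tilde S(\tau/B)v_N\big)(x/N)\longrightarrow\mathcal E[b(\tau)](x)\quad\text{in }L^2_{\rm loc}(\mathbb R\times\mathbb R^4). \tag{18}$$
Indeed, for fixed $\Xi$ the part $|\xi|\le\Xi$ converges locally uniformly, by weak convergence and equicontinuity. The rest is $O(\Xi^{-1/2})+o(1)$ by the proof of (17).

*Proof of (iii).* By (6), (12), (15) and $H^2\subset L^q$, replacing the pump $\tilde S(t)\Phi[c]$ by $U_c(t)$ changes $\mathcal D_N[c]$ by $O(N^{(2\alpha-1+9\epsilon)/2})=o(1)$.

Under the rescaling in (18), $U_c$ converges locally uniformly to $c(\tau)\mathcal EY(x)$. The kernel $N^{2\alpha-4}K(x/N,x'/N)$ converges to the Riesz kernel, with the domination (2). This proves (iii) with the integrals restricted to $|t|\le R/B$ and $|x|,|x'|\le R/N$.

It remains to control the tails. By the Cauchy–Schwarz inequality, it is enough to treat
$$\frac1\gamma\iiint K(x,x')\,|U_c(t,x')|^2\,|\tilde S(t)v_N(x)|^2\,dx\,dx'\,dt$$
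and the same expression with $\tilde v_N$. Split $M$ into a ball of radius $\simeq1/N$, dyadic shells $Z_r$ of radii $r\le\frac12$, and an outer region labelled $r=1$.

The outer region in $x'$ contributes $O(PN^{4/3+2\epsilon}/\gamma)=o(1)$. For the other regions, (13) gives
$$\int_{-P/2}^{P/2}\sup_{Z_{r'}}|U_c|^2dt\lesssim N^2(Nr')^{-3}\langle Br'/N\rangle.$$
Take $x'\in Z_{r'}$ and $x\in Z_r$ with $r\ge r'$, counting all smaller shells together with $r=r'$. By (2), the integral of the kernel in $x'$ is $O(r'^{2\alpha}(r'/r)^{4-2\alpha})$. By (17), this pair of regions contributes
$$O\big((Nr')^{2\alpha-2}(r'/r)^{3-2\alpha}\big).$$
These bounds are summable, with tails uniformly small in $N$. For bounded $Nr$ and $Nr'$, (13) also makes the contribution of $|t|>R/B$ uniformly small. Letting $R\to\infty$ proves (iii). ∎

Define
$$\Phi_0=\frac{\Phi[a_0]}{\|\Phi[a_0]\|},\qquad\mathcal R_Nv=2(v,\Phi_0)\Phi_0-v,\qquad\mathcal L_N=4i-\Psi-\frac i2\sum_\pm\mathcal D_N[c_\pm].$$

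**Proposition 2.** *There is $c>0$ such that, for all large $N=N_j$ and all $v\in L^2_\Gamma$,*
$$\big((\mathcal L_N-\tfrac34)v,\mathcal R_Nv\big)\ge c\|v\|_*^2.$$

*Proof.* Otherwise there is a sequence with $\|v_N\|_*=1$ along which the left side is at most $o(1)$. That side equals
$$2(v_N,\Phi_0)\big((\mathcal L_N-\tfrac34)v_N,\Phi_0\big)+\frac12\sum_\pm(i\mathcal D_N[c_\pm]v_N,v_N)+(\Psi v_N,v_N)+\tfrac34\|v_N\|^2.$$
Apply Lemma 6. Along a subsequence,
$$(\Psi v_N,v_N)\to\|\partial_\tau b\|^2+d_1,\qquad\|v_N\|^2\to\|b\|^2+d_2,$$
with $d_1,d_2\ge0$. The whole expression tends to
$$\big((\mathcal L-\tfrac34)b,\mathcal Rb\big)+d_1+\tfrac34d_2\ \ge\ \tfrac15\|b\|^2+d_1+\tfrac34d_2.$$
Hence $b=0$ and $d_1=d_2=0$, which contradicts $\|v_N\|_*=1$. ∎

### 3.5. Repeated passages

By Theorem 3, the next statement completes the proof of Theorem 2.

**Proposition 3.** *The estimates (10) hold on $M$.*

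*Proof.* Multiplying both $U$ and $z$ by $e^{itN^2}$ replaces $S$ by $\tilde S$ in (7). We work in this gauge. Put
$$\rho=N^{-7\epsilon},\qquad\nu=\lfloor N^{-20\epsilon}/P\rfloor,\qquad T=(\nu+1)P,\qquad\mu^2=\frac{2\rho}{\gamma\nu}\lesssim N^{-3+2\alpha+15\epsilon}.$$
We use two kinds of *blocks*.

- An active block has length $T$. Its pump is $\mu\tilde S(t)\Phi[c_\pm]$ on $[P/2,T-P/2]$ and zero otherwise. Call its propagator $\mathcal M_\pm$.
- A passive block has no pump, and its length is $T+t$ with $|t|\le N^{-2}$.

Expand Duhamel's formula to first order, using (6) and (15) for the remainder. Then use (12) to compare the pump at each passage with the pump at time zero. This gives
$$\mathcal M_\pm=\tilde S(T)\Big[1-\frac{2i\rho}\nu\sum_{l=1}^\nu\tilde S(-lP)\mathcal D_N[c_\pm]\tilde S(lP)+O(\rho^2N^{6\epsilon}+\rho N^{4\epsilon}T)\Big].$$
The error is $o(\rho)$ in operator norm. Consider
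$$\mathcal M=e^{4i\rho}\Big[\tfrac14\mathcal M_++\tfrac14\mathcal M_-+(\tfrac12-6\rho L^2)\tilde S(T)+3\rho L^2N^2\int_{-N^{-2}}^{N^{-2}}\tilde S(T+t)\,dt\Big].$$
The bracket is an average of block propagators with respect to a probability measure. Moreover
$$\mathcal M=\tilde S(T)\Big[1+\frac\rho\nu\sum_{l=1}^\nu\tilde S(-lP)\mathcal L_N\tilde S(lP)+o(\rho)\Big],\qquad\|\mathcal L_N\|\lesssim N^{3\epsilon}.$$
By (12), $\tilde S(lP)$ commutes with $\mathcal R_N$ up to $O(N^\epsilon T)$ for $l\le\nu+1$. Proposition 2 now gives, for $v\in L^2_\Gamma$,
$$(\mathcal Mv,\mathcal R_N\mathcal Mv)\ge(1+\tfrac32\rho)(v,\mathcal R_Nv)+(2c\rho-o(\rho))\|v\|^2\ge(1+\tfrac32\rho)(v,\mathcal R_Nv).$$
Take $k=\lfloor N^{8\epsilon}\rfloor$ and iterate from $v=\Phi_0$. Since $(v,\mathcal R_Nv)\le2(v,\Phi_0)^2$, we get
$$|\langle\mathcal M^k\Phi_0,\Phi_0\rangle|\ge\exp(N^\epsilon/4).$$

We have $e^{i\vartheta}D(U)e^{-i\vartheta}=D(e^{i\vartheta}U)$. So the factors $e^{4i\rho}$ in $\mathcal M^k$ can be moved to the left by changing the phases of the pumps. Up to a scalar of modulus one, $\mathcal M^k$ is then an average of propagators of (7), each made of $k$ blocks. One of these propagators, $\mathcal U$, must satisfy
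$$|\langle\mathcal U\Phi_0,\Phi_0\rangle|\ge\exp(N^\epsilon/4).$$
Its duration is at most $2N^{-12\epsilon}$. Smooth the jumps of its pump $U$ on intervals so short that half of this lower bound survives.

Let $z$ solve (7) with final value $e^{i\vartheta}\Phi_0/\|\Phi_0\|_{H^4}$. For a suitable $\vartheta$, conservation of $\operatorname{Im}\langle\cdot,\cdot\rangle$ gives
$$\|z(0)\|\gtrsim N^{-4}\exp(N^\epsilon/4).$$
The subsequent free evolution preserves $\|z\|_{H^4}$. This proves the last two estimates in (10). The bound on $\|U\|_{H^6}$ follows from $U=\Pi U$ and $\mu\to0$.

It remains to estimate the cost, in the original gauge. In each active block the pump is a free solution multiplied by a time cutoff. Its linear cost is $O(\mu N^s)$. By (2) and Bernstein's inequality,
$$\|K(|U|^2)U\|_{H^l}\lesssim N^l\|U\|_{L^q}^2\|U\|$$
for $l=0,2$, and hence for $l=s$. By (15), the nonlinear cost of a block is $O(\rho N^{3\epsilon}\mu N^s)$. Therefore
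$$\mathcal C(U)\lesssim k\mu N^s\lesssim N^{s-\frac32+\alpha+16\epsilon}=N^{-84\epsilon}.\qquad∎$$

*Proof of Corollary 1.* Take $v=\Phi_0$. Since $D(U)U=3K(|U|^2)U$, Lemma 6(iii) shows that the quartic integral over $[-P/2,P/2]$ is at least $c\gamma$. By (12) and (15), the same holds, with a smaller $c$, for each of the next $\nu$ periods. The integrand is nonnegative and $\nu P\to0$. So the integral over any fixed $[0,T]$ is at least
$$c\gamma\nu\gtrsim N^{3-2\alpha-22\epsilon}=N^{2s+178\epsilon}.$$

For the last assertion we use Bourgain's test [B]. If a flow map were $C^3$ near $0$ in $H^s$, its third derivative at $0$ would give
$$\Big\|\int_0^TS(T-t)K(|S(t)v|^2)S(t)v\,dt\Big\|_{H^s}\lesssim\|v\|_{H^s}^3.$$
Pairing with $S(T)v$ would bound the same quartic integral by $O(N^{2s})$, a contradiction. ∎
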